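\documentclass[aps,twocolumn,prb]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}

\title{Unbounded Array Enhancement of Autonomous Stochastic Resonance
in Fully Frustrated Josephson-Junction Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that noise-induced oscillations in the fully frustrated
Josephson-junction ladder can be made arbitrarily coherent by lengthening
the ladder. The resistively shunted junction equations are treated without
approximation, for a constant current below the critical value. When the
temperature and the distance from the critical current decrease suitably
with the length $L$, the staggered magnetization converges to a periodic
square wave of full amplitude. The quality factor of its spectral line grows
at least as a power of $\ln L$. The oscillation disappears if the temperature
is lowered by a logarithmic factor, and a ladder of fixed length at the same
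current and temperature retains a timing error of order one. The line also
appears in the staggered voltage, whose signal-to-noise ratio diverges with $L$.
\end{abstract}

\maketitle

Noise of suitable strength can order the motion of a nonlinear system, an
effect known as stochastic resonance (SR).\cite{review} It can do so without a
periodic force,\cite{auto} and this autonomous SR is improved by coupling many
elements.\cite{array} Jeon and Choi\cite{JC} observed both effects in
simulations of the fully frustrated Josephson-junction ladder driven below its
critical current. At the current they examined, the signal-to-noise ratio (SNR)
rises with the length $L$ and levels off near $L=30$, which they related to the
absence of long-range order in one dimension. This leaves open how coherent the
oscillation can become. A single overdamped phase below threshold slips at
intervals whose relative spread is of order one.\cite{LLB} Periodic motion
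induced by noise has been proved for mean-field coupling,\cite{MF} and derived
in singular limits for excitable systems and media with a slow recovery
variable.\cite{SISR} The ladder has neither ingredient. For the related problem
of an elastic line on a washboard potential, Kolton and Jagla\cite{KJ} found,
by analytic arguments and simulation, collective logarithmic corrections to the
mean velocity at depinning.

In this work we prove that array-enhanced autonomous SR occurs in the model of
Ref.~\onlinecite{JC}, and that the enhancement has no upper limit once the
current and the temperature are adjusted to the length. The reversals of the
vortex array then become periodic, although every one of them is triggered by
noise. To our knowledge, this is the first proof of the resonance in the
ladder, and the first demonstration that its quality factor is unbounded.

The grains $i=(x,y)$, with $y=1,2$, form a ring of even length $L$. In the
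usual reduced units their phases obey
\begin{equation}\label{rsj}
{\sum_j}'\left[\dot\phi_{ij}+\sin(\phi_{ij}-A_{ij})+\eta_{ij}\right]=(-1)^yI .
\end{equation}
The sum runs over neighbors, $\phi_{ij}=\phi_i-\phi_j$, and $A_{ij}$ is zero on
the legs and $\pi x$ on the rungs. Each junction carries an independent white
noise with correlation $2T\delta(t-t')$. With $n_X$ the vorticity of plaquette
$X$, the staggered magnetization $m=L^{-1}\sum_X(-1)^X(n_X-\frac12)$ equals
$\pm\frac12$ in the two ground states. These states depin at
$I_0=\sqrt5-2$.\cite{BSO}

Fix $\mu>0$ and $1<\nu<2$, and set $\ell=L^{1/\nu}$,
\begin{equation}\label{scale}
I=I_0-\epsilon,\qquad \epsilon=\frac{\mu}{\ell^{4}},\qquad
T=\frac{\lambda}{\ell^{5}\ln\ell}.
\end{equation}
The ladder starts in a zero-current ground state. Below, $c$ and $C$ denote
positive constants independent of $L$, which may change from line to line.
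We show that there is $\lambda_0(\mu,\nu)$ such that, for every fixed
$\lambda\ge\lambda_0$, the following hold as $\ell\to\infty$.

(i) There are $\kappa>0$ and a nonrandom time $\tau\in[c\ell^2,4\ell^2]$ with
this property. With probability tending to one, there are times
$0=t_0<t_1<\cdots$ such that, for all $k\le\ln L$,
\begin{gather}
\tau\le t_{k+1}-t_k\le\tau\left[1+C(\ln L)^{-\kappa}\right],\label{main}\\
m(t)=(-1)^km(0)\quad\text{for }t_k+CL\le t\le t_{k+1}.\label{square}
\end{gather}
Since $L/\tau\to0$, the magnetization approaches a square wave of period $2\tau$.

(ii) If instead $T\le\ell^{-5}/\ln^2\ell$, then with probability tending to one
$m$ stays constant for $t\le5\ell^2\ln L$.

(iii) In a ladder of fixed even length, with $I$ and $T$ as in
Eq.~(\ref{scale}), the time $t_1$ at which the first reversal sets in is not
sharp. The probabilities of $t_1<3T^{-1/3}$ and of $t_1>4T^{-1/3}$ both stay
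bounded away from zero.

At the other extreme, $T\to\infty$, the phases are uniformly distributed and $m$
is of order $L^{-1/2}$. The oscillation thus requires both an intermediate
temperature and a long array.

The scaling is motivated by the following picture, which is not used in the
proof. After a reversal the ladder creeps toward the next pinned state, from
which its distance is of order $1/t$. A nucleus of that height has width
$t^{1/2}$ and energy of order $t^{-5/2}$. The first one appears when this energy
has fallen to about $T\ln(L/\ell)$, which fixes $t$ sharply. Its walls then
sweep the ring and reset every rung. The slow approach to the pinned state takes
over the role of the recovery variable in Ref.~\onlinecite{SISR}.

We first rewrite the equations of motion. Let $\psi_x=\phi_{x,2}-\phi_{x,1}$ and
$g_x=(\psi_{x+1}-\psi_x)/2$. The phase differences along the legs are
$\sigma_x\pm g_x$, with $\sum_x\sigma_x=0$. The difference and the sum of
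Eq.~(\ref{rsj}) over a rung give exactly
\begin{align}
d\psi&=[f(\psi)-\epsilon+\varrho]\,dt+dW,\label{psi}\\
\dot\sigma&=-\Pi(\cos g\,\sin\sigma+\bar\eta).\label{sigma}
\end{align}
Here $f=GF$, where $G=(1-\Delta/2)^{-1}$, $\Delta$ is the lattice Laplacian, and
\begin{equation*}
F_x=I_0-(-1)^x\sin\psi_x+\sin g_x-\sin g_{x-1}\equiv-\frac{\partial E}{\partial\psi_x}.
\end{equation*}
The Brownian motion $W$ has covariance $2TGt$, $\bar\eta$ is the mean of the two
leg noises, and $\Pi$ subtracts the spatial average. The term $\varrho$ is the
change in $f$ when $\sin g_x$ is replaced by $\cos\sigma_x\sin g_x$, so
$\|\varrho\|\le C\|\sigma\|^2$. We write $\|\cdot\|$ for the maximum norm and
$\|\cdot\|_2$ for the Euclidean norm. The eigenvalues of $G$ lie in
$[\frac13,1]$. On periodically continued sequences it acts by convolution with
$G_n=(2-\sqrt3)^{|n|}/\sqrt3$. These weights sum to one, and those with odd $n$
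sum to $\frac13$.

It is convenient to use the configurations
\begin{equation*}
\Theta_x(u)=\Psi+(-1)^x\delta,\qquad\tan\delta=-\tfrac12\sin\Psi,
\end{equation*}
where $\Psi=u-\arcsin(2\sqrt5-4)^{1/2}$. Substitution gives, at every site,
\begin{equation*}
F_x=f_x=v(u)\equiv I_0+\frac{\sin\Psi\cos\Psi}{\sqrt{4+\sin^2\Psi}}.
\end{equation*}
The function $v$ is positive except for quadratic zeros at multiples of $\pi$.
Since $\frac12\le\Theta_x'\le\frac32$, any configuration can be written as
$\psi_x=\Theta_x(u_x)$, which defines $u_x$.

The marginally pinned states are $a=\Theta(0)$ and $b=\Theta(\pi)$. They are
related by the symmetry $\psi_x\to\psi_{x+1}+\pi$, which reverses $m$, so every
statement about $a$ has a counterpart for $b$. We have $a_x=-\alpha=-0.4266$ for
even $x$ and $a_x=-\beta=-1.0884$ for odd $x$, with $\delta=\delta_0=0.3309$.
The initial state is $\psi^0_x=-\pi/2+(-1)^x\delta_1$, $\sigma=0$, where
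$\delta_1=\arctan\frac12$. Between $\psi^0$ and a neighborhood of $a$ no
junction phase reaches $\pm\pi$ if $\sigma$ is small. Hence $m=m(0)$ there, and
$m=-m(0)$ near $b$.

The leg resistors spoil the no-passing rule of elastic media.\cite{Middleton}
We replace it by three properties of the drift, (A)--(C). Put $q(s)=s-\sin s$,
$p_x(s)=s-(-1)^x\sin s$, and $\gamma=1+\sqrt3$. Summation by parts gives
\begin{align}
f_x={}&I_0-\psi_x+G_0\,p_x(\psi_x)\nonumber\\
&+\sum_{y\ne x}G_{y-x}\left[p_y(\psi_y)-\gamma q(d_y)\right],\label{drift}
\end{align}
where $d_y=(\psi_y-\psi_{y'})/2$ and $y'$ is the neighbor of $y$ on the side of
$x$. Both $p_y$ and $q$ are increasing.

(A) \emph{Let $\bar\psi$ be sufficiently close to $a$ in the maximum norm. If
$\psi\le\bar\psi$, $\|g(\psi)\|\le1.31$, and $\psi_x=\bar\psi_x$, then
$f_x(\psi)\le f_x(\bar\psi)$.}

We compare the brackets in Eq.~(\ref{drift}) one by one. Only the case
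$s\equiv\bar d_y-d_y>0$ needs attention. Then $\bar\psi_y-\psi_y\ge2s$, and it
suffices that
\begin{equation}\label{pair}
p_y(\bar\psi_y)-p_y(\bar\psi_y-2s)\ge\gamma[q(\bar d_y)-q(\bar d_y-s)]
\end{equation}
for $s\le\bar d_y+1.31$. Take $\bar\psi=a$. For even $y$, the left side has the
larger $s$-derivative if $\sin(\alpha/2+s)>0.585|\delta_0-s|$. This compares a
concave with a convex function, and it holds at both ends, where $0.211>0.194$
and $0.96>0.77$. For odd $y$, the two sides of Eq.~(\ref{pair}) are
$2s+\sin(\beta+2s)-\sin\beta$ and $\gamma[q(\delta_0+s)-q(\delta_0)]$. They are
concave and convex, respectively, and vanish at $s=0$. At the end point
$s=0.979$ we have $1.16>0.93$. In both cases the margin is at least $cs$, so
Eq.~(\ref{pair}) persists for $\bar\psi$ near $a$.

(B) \emph{Let $\Omega$ be the set $\psi^0\le\psi\le b$, $\|g\|\le1.3$. In
$\Omega$, $f_x\ge0.01$ wherever $\psi_x=\psi^0_x$, and
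$\pm(f_{x+1}-f_x)/2\le-0.02$ wherever $g_x=\pm1.3$.}

For the first claim we start from $f(\psi^0)=I_0$. A bracket in
Eq.~(\ref{drift}) can decrease only if $d_y$ has risen by some $s>0$, and then
$\psi_y$ has risen by at least $2s$. Let $\vartheta=\pi/2-\delta_1$. For odd
$y$, the change is at least the integral from $0$ to $s$ of
\begin{equation*}
2-2\cos(2s+\vartheta)-\gamma[1-\cos(s-\delta_1)].
\end{equation*}
This integrand exceeds $1.10-0.29$ for $s\le2\delta_1$, and $2.15-2.01$ for
$2\delta_1\le s\le1.3+\delta_1$, so the change is positive. For even $y$, we
have $s\le1.3-\delta_1$ and the change is at least
\begin{equation*}
q(2s-\vartheta)+q(\vartheta)-\gamma[q(\delta_1+s)-q(\delta_1)].
\end{equation*}
This exceeds $-0.42$ for $2s\le\vartheta$, and $0.212-0.875$ otherwise. The even
sites $y\ne x$ have total weight at most $\frac13$, whence
$f_x\ge I_0-0.221>0.01$.

For the second claim we may take the plus sign, by reflection, and label the
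bond as $0$. Set $\Gamma_n=\sum_{|k|\le n}g_k$ and $s_n=\sin g_n+\sin g_{-n}$.
The bounds on $\psi$ give $\Gamma_n\le2.05$. Using $G\Delta/2=G-1$ and
$|\sin\psi_{n+1}+\sin\psi_{-n}|\le2|\cos\Gamma_n|$, we obtain
\begin{align*}
\frac{f_1-f_0}{2}\le{}&-(1-G_0)\sin g_0+\sum_{n\ge1}G_ns_n\\
&+\sum_{n\ge0}(G_n-G_{n+1})|\cos\Gamma_n|.
\end{align*}
The two terms containing only $g_0$ total less than $-0.294$. The terms with
$n\ge3$ in the first sum and $n\ge2$ in the second total less than $0.072$. For
the other three we use $s_n\le\max(\Gamma_n-\Gamma_{n-1},0)$ and $s_n\le2$. If
$\Gamma_1\le1.3$, they total at most $G_1+G_2<0.197$. Otherwise they total at
most $0.75G_1+0.47(G_1-G_2)<0.17$. This proves (B).

(C) \emph{In $\Omega$, $\sum_xv(u_x)\le C\sqrt L\,\|F\|_2$. Moreover, for each
small $\rho>0$, $\|F\|_2\ge c$ unless $\|u\|\le\rho/2$ or
$\|u-\pi\|\le\rho/2$.}

In $F_x-v(u_x)$, each neighbor contributes a difference of two sines whose
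arguments lie in $[-1.3,1.3]$. With $s=u_{x\pm1}-u_x$, this difference has the
sign of $s$ and modulus at least $c|s|$. It equals $k_xs+O(s^2)$, where
$c\le k_x\le C$ is the same for both neighbors. For a large constant $\Lambda$
it is therefore at least $k_x(1-e^{-\Lambda s})/\Lambda$. Adding the two
contributions gives an inequality of Hopf--Cole type,
\begin{equation}\label{HC}
\Delta(e^{-\Lambda u})_x\ge c\,v(u_x)-C|F_x|.
\end{equation}
Summation over the ring proves the first claim. Summation against a tent
function of width $R$ gives $v(u_x)\le C(R^{-1}+\sqrt R\,\|F\|_2)$ at every
site. A direct jump from $u\approx0$ to $u\approx\pi$ would require
$|g|\approx\pi/2$. Outside the two excepted sets, some site thus has
$v\ge c\rho^2$, and a large fixed $R$ proves the second claim.

We next estimate the noise. Let $\mathcal A$ be the Jacobian of $f$ at $a$, and
$\theta_x=\Theta'_x(0)$. Then $\mathcal A\theta=0$, and the off-diagonal
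elements $G_{y-x}[\cos\delta_0-(-1)^y\cos a_y]$ are positive. Hence
$\mathcal L=\theta^{-1}\mathcal A\theta$ generates a random walk whose rates
have period two, are reflection symmetric, and decay exponentially. It has one
diffusive and one gapped Bloch band, so $P_t=e^{t\mathcal L}$ obeys the usual
local limit estimates\cite{LL} for $1\le t\le L^2$. The spread of the walk is
$O(t^{1/2})$. The kernel $P_t(x,y)$ is $O(t^{-1/2})$, and is at least
$ct^{-1/2}$ for $|x-y|\le t^{1/2}$. The differences $P_t(x{+}1,y)-P_t(x,y)$ are
$O(1/t)$, and their absolute sum over $y$ is $O(t^{-1/2})$.

Define Gaussian processes, initially zero, by $d\zeta=-\zeta\,dt+dW$ and
$dZ=\mathcal AZ\,dt+dW$. We restart $Z$ at the beginning of each time window
considered below, of length at most $5\ell^2$. Let $\nabla$ denote the forward
difference. The variances of $\zeta$ and $\nabla(Z/\theta)$ are $O(T)$, and that
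of $Z$ is $O(T\ell)$. Gaussian tail bounds, summed over sites and unit time
intervals, give
\begin{equation}\label{noise}
\|\zeta\|+\|\nabla(Z/\theta)\|\le C\ell^{-5/2},\qquad\|Z\|\le C\ell^{-2},
\end{equation}
except with probability $O(1/\ell)$. We assume these bounds from now on.

The variable $\sigma$ remains small as long as $\|g\|\le1.31$. To see this,
write $\cos g_x\sin\sigma_x=r_x\sigma_x$, where $\frac14\le r_x\le1$ for small
$\sigma$. Let $\dot\zeta'=-\zeta'-\Pi\bar\eta$, so that likewise
$\|\zeta'\|\le C\ell^{-5/2}$. The difference $s=\sigma-\zeta'$ has zero average
and obeys $\dot s=-\Pi rs+\Pi(1-r)\zeta'$. Multiplication by $s$ bounds its root
mean square by $4\sup\|\zeta'\|$. This controls the average subtracted by $\Pi$,
and the equation at each site then gives $\|\sigma\|\le C\ell^{-5/2}$. Thus
$\|\varrho\|\le C\ell^{-5}\ll\epsilon$.

We now turn to the time spent near a pinned state. Let $M=(\ln\ell)^\kappa$,
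where $\kappa$ and $\rho$ are small constants chosen below. A \emph{passage}
starts at a stopping time with $-2\rho/3\le u\le-M\ell^{-2}$ and ends when
$\max_xu_x=\rho$. Time is measured from its start.

(D) \emph{There is a nonrandom $\tau\in[c\ell^2,4\ell^2]$ such that a passage
lasts between $\tau$ and $\tau+C\ell^2/M$, except with probability
$o(1/\ln L)$.}

The first step is to construct barriers. Let $z=\sup\|Z\|$ and let $U(t)$ be a
small scalar. Inserting $\Theta(U)+Z$ into Eq.~(\ref{psi}) leaves the residual
\begin{equation}\label{res}
\Theta'(U)\dot U-v(U)+\epsilon-\varrho+O(|U|z+z^2).
\end{equation}
Two paths with the same noise differ by a differentiable function. By (A), a
path with positive residual therefore cannot be crossed by $\psi$ from below
while $\|g\|\le1.31$. Similarly, a path with negative residual cannot be crossed
from above while $\psi$ is near $a$. We obtain upper barriers from
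$\dot U=C(U^2+z^2)$ and lower barriers from $\dot U=cU^2-C(z^2+\epsilon)$. For
$M\ell^{-2}\le h\le\rho$, Eq.~(\ref{noise}) then yields
\begin{align}
u(0)\ge-h&\ \Rightarrow\ u\ge-C\left[(t+1/h)^{-1}+\ell^{-2}\right],\label{low}\\
u(0)\le-h&\ \Rightarrow\ u\le-c\,(t+1/h)^{-1},\label{up}
\end{align}
the latter for $t+1/h\le c\ell^2$. In particular a passage cannot escape
downward, and $u$ cannot become positive before a time $c\ell^2$.

The second step shows that a sufficiently high peak runs away. Write
$\psi_x-\zeta_x=\Theta_x(\hat u_x)$ and $w=\hat u+\zeta/\theta$, so that
$w=u+O(\ell^{-5/2})$. Expansion about the configuration with uniform value
$\hat u_x$ gives
\begin{equation*}
f_x(\psi-\zeta)=v(\hat u_x)+(\mathcal A\theta\hat u)_x+O(\|\hat u\|\|\nabla\hat u\|).
\end{equation*}
Equation~(\ref{psi}) thus takes the form
\begin{gather}
dw=(\mathcal Lw+\mathcal V+\mathcal R)\,dt+dW/\theta,\label{w}\\
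\|\mathcal R\|\le C_0\epsilon+C\|w\|\left(\|\nabla w\|+\ell^{-5/2}\right),\nonumber
\end{gather}
where $c_0w_x^2\le\mathcal V_x\le C_0w_x^2$ and $c_0,C_0$ are numerical
constants. Suppose that $\|w\|\le2h$ during the preceding time $1/h$, with
$\ell^{-2}\le h\le\rho$. The function $\tilde w=w-Z/\theta$ is $O(h)$ and
satisfies $\dot{\tilde w}=\mathcal L\tilde w+O(h^2)$. Duhamel's formula, the
gradient estimate for $P_t$, and Eq.~(\ref{noise}) give
\begin{equation}\label{grad}
\|\nabla\tilde w\|\le Ch^{3/2},\qquad\|\mathcal R\|\le C_0\epsilon+Ch^{9/4}.
\end{equation}

We now adapt the blow-up argument of Fujita.\cite{Fujita} Let $\max w$ first
reach a level $h\in[h_1\ell^{-2},\rho]$ at time $t'$ and site $x$, with $h_1$
a large constant. Assume that the passage continues with $\max w\le2h$ until
$t''=t'+K/h$. By Eqs.~(\ref{low})--(\ref{grad}), $\tilde w(t')$ exceeds $h/2$ on
$ch^{-1/2}$ sites around $x$, and exceeds $-C\ell^{-2}$ everywhere. For
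$Y(t)=[P_{t''-t}\tilde w(t)]_x$, the lower bound on $P_t$ and Jensen's
inequality give
\begin{gather*}
Y(t')\ge chK^{-1/2}-C\ell^{-2},\\
\dot Y\ge\tfrac12c_0Y^2-C(\ell^{-4}+h^{9/4}).
\end{gather*}
Choose $K$ large, then $h_1$ large and $\rho$ small. Then
$\dot Y\ge c_0Y^2/4$, and $Y$ diverges within a time $CK^{1/2}/h<K/h$. This
contradicts $Y\le3h$. The maximum therefore doubles, or the passage ends, within
a time $K/h$. Summing over the doublings shows that the passage ends within
$2K/h$ of reaching the level $h$.

The third step shows that such a peak does form. We introduce a \emph{reference
motion}, which solves Eq.~(\ref{psi}) with $\varrho=0$ from the uniform state
$u=-M\ell^{-2}$. Let $\tau_r$ be the time at which its maximum reaches
$M\ell^{-2}$, and suppose that $\tau_r>4\ell^2$. For $s=t/\ell^2\in[1,4]$ put
$Y_x(s)=\ell^2[P_{4\ell^2-t}w(t)]_x$. Equations~(\ref{w}) and (\ref{grad}), with
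$h=M\ell^{-2}$, give
\begin{equation}\label{ric}
dY_x\ge(c_0Y_x^2-C_0\mu-1)\,ds+dB_x,
\end{equation}
where $dB=\ell^2P_{4\ell^2-t}\,dW/\theta$ is Gaussian with independent
increments. Its total variance at a site is $O(\lambda/\ln\ell)$. The increment
over $2\le s\le3$ has variance at least $c_1\lambda/\ln\ell$, with $c_1$
numerical.

There are of order $\ell^{\nu-1}/\ln\ell$ even sites spaced $\ell\ln\ell$ apart,
and the correlations between their increments tend to zero. By Slepian's
comparison with equally correlated variables,\cite{Slepian} the largest
increment exceeds $c_2\sqrt{\lambda(\nu-1)}$ with probability tending to one,
where $c_2$ is numerical. At the maximizing site, $B_x$ varies by $o(1)$ on
$[1,2]$ and on $[3,4]$, by independence. Whatever $Y_x(1)$ may be,
Eq.~(\ref{ric}) gives $Y_x(2)\ge-C_\mu$, with $C_\mu$ depending only on $\mu$.
Hence
\begin{equation*}
Y_x(3)\ge c_2\sqrt{\lambda(\nu-1)}-C_\mu-C_0\mu-1.
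\end{equation*}
For $\lambda\ge\lambda_0(\mu,\nu)$, this forces $Y_x$ to diverge before $s=4$,
a contradiction. With probability tending to one, the reference motion thus
satisfies
\begin{equation}\label{good}
c\ell^2\le\tau_r\le4\ell^2,\qquad\int_0^{\tau_r}\|u\|\,dt\le C\ln M .
\end{equation}
In the integral, the negative part of $u$ is controlled by Eq.~(\ref{low}), and
each doubling of the maximum contributes $O(K)$. The constants do not depend on
$\kappa$. We define $\tau$ as a median of $\tau_r$.

The last step makes the timing sharp. Let $\mathcal S_+$ and $\mathcal S_-$ be
the sets of noise paths for which Eq.~(\ref{good}) holds with $\tau_r\ge\tau$
and $\tau_r\le\tau$, respectively. Each has probability at least $\frac13$. We
use the Gaussian isoperimetric inequality.\cite{Borell} It states that a set of
probability $p$, enlarged by a distance $D$ in the Cameron--Martin norm, has
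probability at least $\Phi(\Phi^{-1}(p)+D)$, where $\Phi$ is the normal
distribution function. Take $D=(\ln\ell)^{1/4}$. Except with probability
$o(1/\ln L)$, the actual noise can then be moved into either set by adding to
$dW$ a term
\begin{equation*}
\xi\,dt=\sqrt{2T}\,G^{1/2}k(t)\,dt,\qquad\int\|k\|_2^2\,dt\le D^2 .
\end{equation*}
By the Cauchy--Schwarz inequality, the linear response
$Z_\xi=\int_0^te^{(t-t')\mathcal A}\xi\,dt'$ satisfies
\begin{equation*}
z_\xi\equiv\sup\|Z_\xi\|\le CD\sqrt{T\ell}\le C\ell^{-2}(\ln\ell)^{-1/4}.
\end{equation*}

Let $\chi$ be the reference motion driven by the modified noise, and put
$\chi^\pm=\chi-Z_\xi\pm J(t)\theta$. Here $J(0)=0$ and
\begin{equation*}
\dot J=C(\|\chi-a\|+\ell^{-2})(J+z_\xi)+C\ell^{-5}.
\end{equation*}
By Eq.~(\ref{good}), $J+z_\xi\le CM^C(z_\xi+\ell^{-3})$ up to $\tau_r$. We fix
$\kappa<1$ so small that this is $o(\ell^{-2})$. Since $\mathcal A\theta=0$,
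\begin{equation*}
f(\chi^\pm)=f(\chi)-\mathcal AZ_\xi+O[(\|\chi-a\|+\ell^{-2})(J+z_\xi)].
\end{equation*}
It follows that $\chi^+$ and $\chi^-$ are upper and lower barriers for the true
equation with the true noise. They stay within $o(\ell^{-2})$ of $\chi$.

A passage starts below the reference motion. The barrier $\chi^+$ built from
$\mathcal S_+$ shows that it cannot end before $\tau$. Conversely,
Eq.~(\ref{low}) gives $u\ge-M\ell^{-2}$ at a fixed time $C\ell^2/M$. We start
the reference motion at that time and use $\chi^-$ built from $\mathcal S_-$.
Within a further time $\tau$ the passage has ended or has reached the level
$M\ell^{-2}/2$. In the latter case it ends at most $4K\ell^2/M$ later. This
proves (D).

It remains to follow the reversal itself.

(E) \emph{Within a time $CL$ of the end of a passage near $a$, a passage near
$b$ begins.}

We apply Eq.~(\ref{up}) at $b$, with $h=\rho/2$ and time counted from the end of
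the passage. It gives $u\le\pi-c/(t+1)$ for $t\le c\ell^2$, provided that
$\|g\|\le1.31$. The path $\tilde\psi=\psi-\zeta$ then stays below $b$, and it
obeys $d\tilde\psi/dt=f(\tilde\psi)+O(\ell^{-5/2})$. By (B) it cannot cross the
other faces of $\Omega$ either. This in turn keeps $\|g\|<1.31$ and $\sigma$
small, so by continuity all these bounds hold throughout.

The released energy $\mathcal E=E(a)-E(\tilde\psi)$ satisfies
\begin{equation*}
\dot{\mathcal E}\ge\tfrac16\|F(\tilde\psi)\|_2^2-CL\ell^{-5}.
\end{equation*}
At time $c\ell^2$ into the passage we had $\|u\|\le C\ell^{-2}$, and hence
$|\mathcal E|\le CL\ell^{-4}$. At its end, therefore,
$\mathcal E\ge-CL\ell^{-3}=-o(1)$. The speed of $\tilde\psi$ is bounded, so for
a further time of order $\rho$ it stays outside both excepted sets of (C). This
raises $\mathcal E$ to a positive constant.

The Hessian of $E$ at $a$ has nonpositive off-diagonal elements and the positive
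null vector $\theta$, so it is positive semidefinite. If the path returns near
$a$, we thus have $\mathcal E\le C\sum_x|\hat u_x|^3\le C\sum_xv(\hat u_x)$, and
(C) gives $\|F\|_2^2\ge c\,\mathcal E^2/L$. Since $L^2\ll\ell^5$, we conclude
that
\begin{equation*}
\dot{\mathcal E}\ge c\min(1,\mathcal E^2/L)
\end{equation*}
until $\|\hat u-\pi\|\le\rho/2$. As $\mathcal E\le CL$ in $\Omega$, that moment
comes within a time $CL$. We then have
$-2\rho/3\le u-\pi\le-c/L\le-M\ell^{-2}$, which proves (E).

The same argument applies to the initial state, which lies on the curve $\Theta$
between $\Theta(-\pi)$ and $a$ and has a released energy of order $L$. Let
$t_k$, $k\ge1$, be the end of the $k$th passage. Each interval $[t_k,t_{k+1}]$
consists of a stretch shorter than $CL$ followed by a passage, during which $m$
is constant. Statements (D) and (E), with the failure probabilities summed over
$k\le\ln L$, prove (i).

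To prove (ii), note that on the longer window
$z^2\le CT\ell(\ln\ell)^{3/2}=o(\epsilon)$. The residual (\ref{res}) is then
positive for $U\equiv0$. Together with (B), this confines $\psi$ between
$\psi^0-o(1)$ and $a+o(1)$, where $m=m(0)$.

To prove (iii), put $t_*=T^{-1/3}$, so that $\epsilon t_*^2\to0$. The short
ladder reaches the neighborhood of $a$ in a bounded time, and $t_1$ is again the
moment when $\max u=\rho$. All modes of $\mathcal L$ but one are now gapped.
Hence $Z/\theta=B(t)+o(1/t_*)$, where $t_*B(t_*s)$ is a scalar Brownian motion
of fixed strength.

With probability bounded below, $t_*|B|$ stays under a small constant until
$4t_*$. The upper barrier then gives $t_1>4t_*$. Again with probability bounded
below, $B$ passes through three stages, for a large fixed $n$. It stays within
$1/t_*$ for a time $t_*$. It then rises by $n/t_*$ in a time $t_*/n^2$, with
excursions of at most $2n/t_*$. Finally it varies by less than $1/t_*$ for a
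time $t_*$. We restart the lower barrier at each stage. It gives $u\ge-C/t_*$
after the first and $u\ge(n-C)/t_*$ after the second, and it forces escape
within $Ct_*/n$ in the third. Thus $t_1<3t_*$, which completes the proof.

Finally, we translate (i) into measurable spectra. Consider a record of duration
$\mathcal T=2N\tau$, with $N=\lfloor(\ln L)^{\kappa/2}\rfloor$, and let
$S_m(\omega)=\mathcal T^{-1}\langle|\int_0^{\mathcal T}me^{i\omega t}dt|^2\rangle$.
By Eqs.~(\ref{main}) and (\ref{square}), $m$ differs from the ideal square wave
on a vanishing fraction of the record. Hence $S_m/\mathcal T$ approaches the
spectrum of that wave uniformly in $\omega$. It has a peak of height $1/\pi^2$
at $\omega_p\simeq\pi/\tau$, whose half-width $\Delta\omega$ satisfies
\begin{equation}
\frac{\omega_p}{\Delta\omega}\ge c\,(\ln L)^{\kappa/2}\to\infty .
\end{equation}

The staggered voltage proposed for experiments in Ref.~\onlinecite{JC} is
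$V_s=L^{-1}\sum_x(-1)^x\dot\psi_x$. Its time integral alternates between two
levels separated by $2\delta_0+O(\rho)$. Integration by parts shows that its
spectrum at $\pi/\tau$ is at least $cN/\tau$. The high-frequency background is
the Nyquist level $2T/3L$. The SNR, in decibels, therefore obeys
\begin{equation}
R_s\ge10\,(1+3/\nu)\log_{10}L-C .
\end{equation}

These results are asymptotic, and we have not optimized the constants. They
concern runs started from a ground state rather than the limit $t\to\infty$.
They also require $I$ to approach $I_0$ from below, so they are compatible with
the saturation seen in Ref.~\onlinecite{JC} at a fixed current. They show that
this saturation is not a limit on the coherence of the ladder.

In summary, we have proved array-enhanced autonomous SR directly from the
circuit equations of the fully frustrated ladder. At a subcritical current and a
suitable temperature, a long ladder reverses its vortex pattern at intervals
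whose relative spread vanishes as the length grows. A short ladder under the
same conditions does not keep time, and a colder one does not move. Short-range
coupling in one dimension thus suffices to turn thermal noise into an
arbitrarily sharp spectral line.

\end{document}
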